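\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Subword sums and interpolation sets for nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $\{r_1<r_2<\cdots\}\subset\N$ is sublacunary if $\log r_n=o(n)$. By work of Le and of Bri\"et and Green, such a set carries a bounded function that extends to no nilsequence. We give a short proof of this theorem. It rests on the observation that every real nilsequence is uniformly close to an explicit maximum of linear forms in finitely many parameters. The theorem follows by rounding the parameters. We need no Mal'cev bases, no metric estimates on nilmanifolds and no enumeration of nilmanifolds.
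\end{abstract}

\maketitle

\section{Introduction}

Uniform limits of trigonometric polynomials on $\N$ are known as \emph{Bohr almost periodic sequences}, and the sets on which they can take arbitrary bounded values are known as \emph{$I_0$-sets} (see \cite{GH}). Whether $E=\{r_1<r_2<\cdots\}$ is an $I_0$-set has much to do with its growth. Strzelecki \cite{Strzelecki} proved that it is one if $\inf_n r_{n+1}/r_n>1$. Le \cite{Le1} proved that it is not one if it is \emph{sublacunary}, meaning that $(\log r_n)/n\to0$.

Bohr almost periodic sequences are the $1$-step case of the nilsequences of Bergelson, Host and Kra \cite{BHK}, whose definition is recalled in Section~\ref{sec:nil}. This suggests the following notion.

\begin{definition}
We call $E\subset\N$ an \emph{interpolation set for nilsequences} if, for some $k\in\N$, each bounded function $E\to\C$ is the restriction of a $k$-step nilsequence.
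\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{Le2}.

\begin{theorem}[Le \cite{Le2}; Bri\"et--Green \cite{BG}]\label{thm:main}
No sublacunary set is an interpolation set for nilsequences.
\end{theorem}

We know of two earlier proofs. Le works in Mal'cev coordinates, counts the regions cut out by a family of polynomial equations, and diagonalizes over a countable list of all nilmanifolds. Bri\"et and Green \cite[Proposition 3.1]{BG} prove the stronger fact that some two-valued function on $E$ correlates with no nilsequence. Their argument is the shorter one, but it quotes a covering theorem: on $\{1,\dots,N\}$, the nilsequences of bounded complexity have $\epsilon$-nets of size polynomial in $N$. Results of this kind go back to Frantzikinakis \cite[Proposition 6.2]{Fra}. Altman \cite[Appendix A]{Altman} derives the version needed from three ingredients: the finiteness of the set of nilmanifolds with bounded rational data, a net for polynomial orbits in the Mal'cev metric \cite[Lemma B.7]{BGSZ}, and a net for Lipschitz functions.

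We replace all of this by one formula, in which no group appears. Let $[n]=\{1,\dots,n\}$. For a word $w=w_1\cdots w_n$ and $J\subset[n]$, let $w_J$ be the word that remains after deleting the letters $w_j$ with $j\notin J$.

\begin{definition}
Let $\ell,d\in\N$. An \emph{$(\ell,d)$-weight} is a function $\theta$, with values in $[-d,d]$, on the words of length at most $d$ over the alphabet $[\ell]$. For such $\theta$ and $n\in\N$, put
\[
S_\theta(n)=\max_{w\in[\ell]^n}\ \sum_{J\subset[n],\ |J|\le d}\theta(w_J).
\]
\end{definition}

\begin{proposition}\label{prop:max}
For every nilsequence $\psi$ and every $\epsilon>0$, there are $\ell,d\in\N$ and an $(\ell,d)$-weight $\theta$ such that $|\re\psi(n)-S_\theta(n)|\le\epsilon$ for all $n\in\N$.
\end{proposition}

The proposition follows from compactness, the Baker--Campbell--Hausdorff formula and the Weierstrass approximation theorem. A weight is a finite list of numbers, and the sum above has polynomially many terms. So Theorem~\ref{thm:main} follows by rounding $\theta$ and counting.

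We are not aware of an earlier statement of Proposition~\ref{prop:max}, but several ideas used here are known. The final comparison, of a power of $r_N$ with the $2^N$ possible sign patterns, is common to \cite{Le2} and \cite{BG}. The link between subword counts and nilpotent groups goes back to Magnus; see \cite[Chapter 6]{Lothaire}, and \cite{PR} for polynomial functions of words. Our use of compactness is the usual proof that a cocompact lattice in a connected Lie group is finitely generated.

\section{Background}

\subsection{Nilsequences}\label{sec:nil}
Suppose that $G$ is a Lie group, nilpotent of class at most $k$, and that $\Gamma$ is a discrete subgroup for which $X=G/\Gamma$ is compact. Each choice of $g\in G$, $x\in X$ and continuous $F\colon X\to\C$ gives a \emph{basic $k$-step nilsequence} $(F(g^nx))_{n\in\N}$. Uniform limits of such sequences are \emph{$k$-step nilsequences}. A \emph{nilsequence} is a $k$-step nilsequence for some $k$.

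\subsection{Representation on a connected group}
Both earlier proofs start from a connected, simply connected group. In \cite{BG} this is part of the definition, and in \cite{Le2} the reduction is quoted from \cite[Chapter 10]{HK}. We need only the following weak form of this standard fact. We recall its proof by suspension, to make clear that no rational structure is involved.

\begin{lemma}\label{lem:connected}
Every basic $k$-step nilsequence can be written as $(F(g^n))_{n\in\N}$, where $g$ lies in a connected, simply connected Lie group $G$, nilpotent of class at most $k$, and $F\colon G\to\C$ is bounded, continuous and right invariant under a subgroup $\Gamma$ such that $G=K\Gamma$ for some compact set $K$.
\end{lemma}

\begin{proof}
Let the sequence be $F_0(g_0^nx)$, with $x\in X=G_0/\Gamma_0$. Let $\pi\colon L\to G_0$ be the universal cover of the identity component, and let $\mathfrak l$ be its Lie algebra. The upper central series of $G_0$ gives subalgebras $0=\mathfrak z_0\subset\dots\subset\mathfrak z_k=\mathfrak l$, and both $\ad\mathfrak l$ and $\Ad(g_0)-I$ send $\mathfrak z_j$ into $\mathfrak z_{j-1}$. So does $\Delta=\log\Ad(g_0)$, which is a derivation, being the logarithm of a unipotent automorphism. Hence $G=\R\ltimes L$, with $t\in\R$ acting through $e^{t\Delta}$, is connected, simply connected and nilpotent of class at most $k$.

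Write $g^t$ for the element $t$ of the factor $\R$. The subgroup $H=\Z\ltimes L$ acts on $X$ through the homomorphism $g^nu\mapsto g_0^n\pi(u)$. The orbit maps are open, so the orbits are open, hence closed and compact. The stabilizer $\Gamma$ of $x$ is therefore cocompact in $H$, and so in $G$. Finally, set $F(g^th)=(1-t)F_0(hx)+tF_0(ghx)$ for $0\le t\le1$ and $h\in H$.
\end{proof}

\subsection{Exponential coordinates}\label{sec:exp}
Let $G$ be as in Lemma~\ref{lem:connected}. Its exponential map is a diffeomorphism, and the Baker--Campbell--Hausdorff formula holds on its whole Lie algebra \cite[Theorem 1.2.1]{CG}. We use $\exp$ to identify $G$ with this Lie algebra, and any linear basis to identify the latter with $\R^m$. Then the identity element is $0$, and $h^t=th$ for $t\in\R$.

By repeated use of the formula, a group product $h_1^{t_1}\cdots h_n^{t_n}$ is a linear combination, with constant coefficients, of $t_1h_1,\dots,t_nh_n$ and their iterated brackets. Brackets with more than $k$ entries vanish. Thus, for every $n$ and all $h_1,\dots,h_n\in G$,
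\begin{equation}\label{eq:bch}
(t_1,\dots,t_n)\mapsto h_1^{t_1}\cdots h_n^{t_n}\ \text{ is a polynomial map of degree at most } k.
\end{equation}

\section{Sublacunary sets and interpolation sets}

\subsection{Approximating a nilsequence by subword sums}
We begin with a one-sided form of the Weierstrass theorem.

\begin{lemma}\label{lem:below}
Let $F\colon\R^m\to\R$ be bounded and continuous, let $B$ be a Euclidean ball centered at $0$, and let $\epsilon>0$. Then some polynomial $Q$ satisfies $Q\le F$ on $\R^m$ and $Q\ge F-\epsilon$ on $B$.
\end{lemma}

\begin{proof}
Let $R$ be the radius of $B$. Choose a polynomial $P$ with $F-\epsilon/2\le P\le F$ on $\{|u|\le2R\}$, and put $s(u)=|u|^2/(2R^2)$. On $B$ we have $s\le1/2$. On $\{|u|\ge2R\}$ we have $s\ge2$ and $P-F\le Cs^{C}$ for some constant $C$. So $Q=P-s^j$ works for large $j$.
\end{proof}

\begin{remark}
The model for the next proof is the distance $\|n\alpha\|$ from $n\alpha$ to the nearest integer. For $0\le\alpha\le1$,
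\[
-\|n\alpha\|^2=\max_{w\in\{0,1\}^n}\ -\Big(\sum_{j=1}^n(\alpha-w_j)\Big)^2,
\]
and each term of the expanded square depends on at most two letters of $w$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
We may assume that $\psi$ is a basic $k$-step nilsequence. By Lemma~\ref{lem:connected}, write $\re\psi(n)=F(g^n)$ with $F$ real, and identify $G$ with $\R^m$ as in Section~\ref{sec:exp}. Take an open ball $B$ centered at $0$ with $G=B\Gamma$, and take $Q$ from Lemma~\ref{lem:below}.

The compact set $g\overline B$ is covered by finitely many of the open sets $B\gamma^{-1}$ with $\gamma\in\Gamma$, say by $B\gamma_1^{-1},\dots,B\gamma_\ell^{-1}$. For $n\ge0$ and $w\in[\ell]^n$, put
\[
h(w)=g^n\gamma_{w_1}\cdots\gamma_{w_n}.
\]
If $h(w)\in B$, then $h(wi)=g\,h(w)\gamma_i\in B$ for some letter $i$. Starting from the empty word, we obtain a word $w$ of every length with $h(w)\in B$. Also, $F(h(w))=F(g^n)$ for all $w\in[\ell]^n$. The two properties of $Q$ now give
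\begin{equation}\label{eq:max}
F(g^n)-\epsilon\le\max_{w\in[\ell]^n}Q(h(w))\le F(g^n).
\end{equation}

It remains to write $Q(h(w))$ as a sum over short subwords. By \eqref{eq:bch},
\[
p_w(t_1,\dots,t_n)=Q\big(g^{t_1+\dots+t_n}\gamma_{w_1}^{t_1}\cdots\gamma_{w_n}^{t_n}\big)
\]
is a polynomial of degree at most $k\deg Q$. Let $\theta(w)$ be the sum of the coefficients of those monomials of $p_w$ in which all $n$ variables occur; for the empty word this is $Q(0)$. Then $\theta$ vanishes on words longer than $k\deg Q$, so it defines an $(\ell,d)$-weight for some $d\ge k\deg Q$.

Setting $t_j=0$ for all $j\notin J$ turns $p_w$ into $p_{w_J}$. So the coefficients of the monomials of $p_w$ whose variables are exactly $(t_j)_{j\in J}$ add up to $\theta(w_J)$. Summing over $J$,
\[
Q(h(w))=p_w(1,\dots,1)=\sum_{J\subset[n],\ |J|\le d}\theta(w_J).
\]
Hence the maximum in \eqref{eq:max} equals $S_\theta(n)$.
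\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E=\{r_1<r_2<\cdots\}$ be sublacunary, and give $\{-1,1\}^E$ the uniform product measure. Let $\Omega_{\ell,d}$ be the set of $f\in\{-1,1\}^E$ such that $|f-S_\theta|\le1/3$ on $E$ for some $(\ell,d)$-weight $\theta$. By Proposition~\ref{prop:max}, every $f$ that extends to a nilsequence lies in one of these countably many sets. It is therefore enough to prove that each $\Omega_{\ell,d}$ is null.

Fix $\ell,d,N$ and put $q=(r_N+1)^d$. Given $f\in\Omega_{\ell,d}$ and a corresponding $\theta$, round each value of $\theta$ to a nearest multiple of $1/q$, and call the resulting weight $\theta'$. For $n\le r_N$, each sum in the definition of $S_\theta(n)$ has at most $(n+1)^d\le q$ terms, so $|S_\theta(n)-S_{\theta'}(n)|\le1/2$. Thus $f(r_i)$ is the sign of $S_{\theta'}(r_i)$ for every $i\le N$.

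There are at most $(2dq+1)^D$ possibilities for $\theta'$, where $D=1+\ell+\dots+\ell^d$, and each of them determines $f(r_1),\dots,f(r_N)$. So $\Omega_{\ell,d}$ lies in a set of measure at most
\[
\big(2d(r_N+1)^d+1\big)^D\,2^{-N}.
\]
Since $\log r_N=o(N)$, this tends to $0$ as $N\to\infty$.
\end{proof}

\begin{remark}
The last bound only has to tend to $0$ along a subsequence. Hence, if merely $\liminf(\log r_n)/n=0$, almost every choice of signs on $E$ extends to no nilsequence of any step. In particular, every infinite interpolation set for nilsequences satisfies $r_n\ge\lambda^n$ for some $\lambda>1$ and all large $n$.
\end{remark}

\section{Open questions}

We have used the sequences $S_\theta$ only to obtain a growth condition. We do not know whether they impose any other restriction on interpolation sets.

\begin{question}
Suppose that $E=\{r_1<r_2<\cdots\}$ satisfies $\liminf(\log r_n)/n>0$. Given $f\colon E\to\{-1,1\}$, must there be a weight $\theta$ with $|f-S_\theta|\le1/3$ on $E$?
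\end{question}

\end{document}
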